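\documentclass[reprint,pre]{revtex4-1}
\usepackage{amsmath}
\begin{document}

\title{Exact Constitutive Relations and Sharp Bounds on Efficiency at Maximum Power for Tight-Coupling Heat Engines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The universality of efficiency at maximum power has been characterized through a phenomenological constitutive relation truncated at the quadratic order [S. Q. Sheng and Z. C. Tu, Phys. Rev. E \textbf{91}, 022136 (2015)]. We derive the constitutive relation from the master equation. We obtain it to all orders for cyclic or autonomous engines, on any finite network, whose speed can be tuned at fixed occupation probabilities. It gives a necessary and sufficient condition for agreement with the Curzon-Ahlborn efficiency at any order in the Carnot efficiency $\eta_C$. It also bounds the efficiency at maximum power by $\eta_C/[1+\gamma_\theta(1-\eta_C)]$, where $\gamma_\theta$ is an explicit function of the smallest load-sharing factor $\theta$ of the transition rates. This bound holds for any temperature difference, size and degeneracy, and it is sharp for every $0<\theta<1$. We extend it to a sharp trade-off between efficiency and power. When only the load is tuned, we compute the quadratic response for any network and the full response for rings. Equal weights of the two reservoirs turn out not to guarantee the universal prefactor $1/8$.
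\end{abstract}
\maketitle

\emph{Introduction.}--A heat engine that delivers power between reservoirs at temperatures $T_h>T_c$ falls short of the Carnot efficiency $\eta_C=1-T_c/T_h$. A standard measure of its performance is the efficiency at maximum power, $\eta^*$. For the endoreversible engine of Curzon and Ahlborn~\cite{CA} it equals
\begin{equation}
\eta_{CA}=1-\sqrt{T_c/T_h}=\eta_C/2+\eta_C^2/8+O(\eta_C^3).\label{eq-CA}
\end{equation}
The same two terms appear in a Brownian Carnot engine~\cite{SS08}, the Feynman ratchet~\cite{Tu08} and a quantum dot engine~\cite{ELV09a}.

Van den Broeck traced the linear term to tight coupling~\cite{VdB05}, and Esposito \emph{et al.} traced the quadratic term to left-right symmetry~\cite{ELV09b}. Sheng and Tu~\cite{ST15} then explained why some asymmetric engines also obey (\ref{eq-CA}). They expanded the flux in the affinity as $J=LA(1+vA+\cdots)$ and argued that $v=\alpha\lambda$, where $\lambda$ measures the asymmetry between the reservoirs. They concluded that the prefactor $1/8$ occurs exactly when $\lambda$ vanishes or $\alpha$ satisfies an energy-matching condition. Related criteria were given in Refs.~\cite{STNJP,Cleuren,Lee}, and recently by Izumida for Carnot cycles beyond low dissipation~\cite{Izumida}. These criteria stop at the quadratic order and take the response coefficients as input. A statistical-mechanical derivation of the constitutive relation was left open in Ref.~\cite{ST15}.

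Beyond the quadratic order, the known results point in opposite directions. Low-dissipation engines obey $\eta^*\le\eta_C/(2-\eta_C)$~\cite{EKLV10}, together with a bound on efficiency at arbitrary power~\cite{HR,Ma}. Gaveau \emph{et al.} reached the same value for stationary engines by varying the currents at fixed occupation probabilities~\cite{GMS}. Wang and Tu showed phenomenologically that it survives for superlinear heat-transfer laws, whereas sublinear laws leave only $\eta^*\le\eta_C$~\cite{WT}. Indeed, highly degenerate working substances can approach $\eta_C$ at maximum power~\cite{AHMG,Liang}. The general trade-off of Ref.~\cite{SST} does not forbid this, because its constant can grow with the size of the engine.

In this Letter we compute the constitutive relation for engines governed by a master equation. From it we obtain a universality condition valid at every order, and then the best possible bounds on efficiency at maximum and at arbitrary power. Apart from the temperatures, these bounds depend on a single kinetic parameter. They interpolate between the low-dissipation bound and the Carnot efficiency.

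\emph{Generic model.}--We set $k_B=1$ and write $\tau=T_c/T_h$. In one cycle, or in one step of an autonomous engine, heat $Q_h$ leaves the hot reservoir, heat $Q_c$ enters the cold one, and work $W=Q_h-Q_c$ is delivered. The flux $J$ counts cycles or steps per unit time, and the affinity is $A=Q_c/T_c-Q_h/T_h$. The power is $P=JW$ and the entropy production rate is $\sigma=JA$. Since $T_cA=\eta_CQ_h-W$, the efficiency $\eta=W/Q_h$ is
\begin{equation}
\eta=\frac{\eta_C}{1+T_c\sigma/P}.\label{eq-eta}
\end{equation}

Let one control parameter be varied. We use the weights of Refs.~\cite{ST14,ST15} in the differential form $s_h=dQ_h/dW$ and $s_c=1-s_h$, and we put
\begin{equation}
\lambda=s_h-s_c,\quad \beta=\frac{s_h}{T_h}+\frac{s_c}{T_c},\quad \xi=s_cQ_h+s_hQ_c.
\end{equation}
Then $dA=-\beta\,dW$. Describe the constitutive relation by its logarithmic slope $\gamma=d\ln J/d\ln A$. The condition $dP=0$ reads $A=\gamma\beta W$, so that, exactly,
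\begin{equation}
\eta^*=\frac{\eta_C}{1+\gamma\beta T_c}.\label{eq-emp}
\end{equation}
The task is to find $\gamma\beta$ from the dynamics.

The working substance has finitely many states $n$, with internal entropies $S_n$ and probabilities $p_n>0$. Each edge $e:m\to n$ of a connected network belongs to one reservoir, at $T_e=T_h$ or $T_c$. A jump along $e$ absorbs heat $q_e$. The forward and backward rates obey local detailed balance~\cite{Seifert12},
\begin{equation}
\ln(k_e^+/k_e^-)=\omega_e\equiv S_n-S_m-q_e/T_e.\label{eq-ldb}
\end{equation}
They depend smoothly on the controls through $q_e$. In a cyclic engine the edges may also be switched on and off, and the protocol is piecewise smooth. We define the load-sharing factor
\begin{equation}
\theta_e=\partial\ln k_e^+/\partial\omega_e .
\end{equation}
For Arrhenius rates it is a constant that locates the transition state, and $\theta_e=1/2$ for the symmetric rates $k_e^\pm\propto \mathrm{e}^{\pm\omega_e/2}$. For Fermi rates $\theta_e=1/(1+\mathrm{e}^{\omega_e})$. Reversing an edge replaces $\theta_e$ by $1-\theta_e$.

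The current and affinity of an edge are
\begin{equation}
j_e=p_mk_e^+-p_nk_e^-,\qquad F_e=\omega_e+\ln(p_m/p_n).
\end{equation}
Thus $q_e=T_e(\Delta s_e-F_e)$, where $\Delta s_e=S_n-S_m+\ln(p_m/p_n)$. From now on, $\sum_e$ includes an average over one period if the engine is cyclic. The mean energy and entropy of the working substance are stationary or periodic. Hence $\sum_ej_e\Delta s_e=0$ and
\begin{equation}
P=\sum_e j_eq_e,\qquad \sigma=\sum_e j_eF_e.
\end{equation}

\emph{Constitutive relation for speed control.}--If $p_n(t)$ and $j_e(t)$ satisfy the continuity equation, so do $p_n(ut)$ and $uj_e(ut)$ for any speed $u>0$. We say that an engine has speed control if the heats $q_e$ can be retuned to realize this family. The engine then follows a fixed path in probability space and transports a fixed entropy per cycle, as in the Curzon-Ahlborn and low-dissipation models. Probabilities and currents were used as the basic variables in Refs.~\cite{GMS,EKLV10b,RS}.

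Any network whose $q_e$ are separately adjustable has speed control. One example is a cyclic engine with adjustable levels and period whose active edges form a tree at each instant. Another is an autonomous ring with adjustable levels and load, such as the quantum dot engine. An interior maximum of the power over all these controls is in particular a maximum over $u$.

Orient every edge, at every instant, along its current, and suppose $\theta_e\ge0$. Edges without current play no role. We have $j_e=p_mk_e^+(1-\mathrm{e}^{-F_e})$, and $dF_e=d\omega_e$ at fixed probabilities. Therefore
\begin{equation}
\gamma_e\equiv\frac{\partial\ln j_e}{\partial\ln F_e}=\Gamma(F_e,\theta_e)>0,
\end{equation}
where
\begin{align}
\Gamma(F,\theta)&=F\Big(\theta+\frac{1}{\mathrm{e}^F-1}\Big)\nonumber\\
&=\frac F2\coth\frac F2+\Big(\theta-\frac12\Big)F.\label{eq-Gamma}
\end{align}
The affinity $F_e(u)$ that multiplies the current by $u$ is thus fixed by
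\begin{equation}
\int_{F_e}^{F_e(u)}\Gamma(F,\theta_e)\frac{dF}{F}=\ln u,\label{eq-Fu}
\end{equation}
in which $\theta_e$ may depend on $F$. The net number of jumps per cycle through each edge does not depend on $u$, and neither does $\Delta s_e$. Let $j_e$, $F_e$ and the flux $J_1$ refer to $u=1$, and put $P_0=\sum_eT_ej_e\Delta s_e$. Then
\begin{equation}
\begin{gathered}
J=uJ_1,\qquad A=\frac1{J_1}\sum_ej_eF_e(u),\\
W=\frac1{J_1}\Big[P_0-\sum_eT_ej_eF_e(u)\Big].
\end{gathered}\label{eq-speed}
\end{equation}
Equations (\ref{eq-Fu}) and (\ref{eq-speed}) give the constitutive relation to all orders. They are our first main result.

Let $\langle\cdot\rangle$ denote the average over edges and time with the weights $r_e=j_eF_e/\sigma$. By (\ref{eq-Fu}), $dF_e/d\ln u=F_e/\gamma_e$. Hence $dA/d\ln u=A\langle1/\gamma_e\rangle$ and $dW/d\ln u=-A\langle T_e/\gamma_e\rangle$, which means
\begin{equation}
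\frac1\gamma=\Big\langle\frac1{\gamma_e}\Big\rangle,\qquad
\frac1{\gamma\beta}=\Big\langle\frac{T_e}{\gamma_e}\Big\rangle.\label{eq-gb}
\end{equation}
In particular, $P=\sigma\langle T_e/\gamma_e\rangle$ at maximum power.

\emph{Constitutive relation for load control.}--Now let an autonomous engine have fixed levels $E_n$, so that only the work $w$ per step is varied. Edge $e$ advances the load by $d_e$ steps, which gives $q_e=E_n-E_m+d_ew$ and $J=\sum_ed_ej_e$. Edge orientations are now arbitrary. Tight coupling means that every closed path of $\nu$ net steps draws heat $\nu(\xi+s_hw)$ from the hot reservoir, with constant $\xi$ and $s_h$. The sum of $\omega_e$ along such a path is $\nu A$, where
\begin{equation}
A=A_0-\beta w,\qquad A_0=\xi(1/T_c-1/T_h).
\end{equation}
At stall, $A=0$, detailed balance therefore holds even though $T_h\ne T_c$. Denote the stall distribution by $\pi_n$ and put $G_e=\pi_mk_e^+|_{A=0}$. Away from stall, $\omega_e$ increases by $\delta_eA$, with $\delta_e=d_e/(\beta T_e)$.

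We use the corrector construction of homogenization theory~\cite{KV}. Choose numbers $\zeta_n$ that minimize $\sum_eG_ef_e^2$, where $f_e=\delta_e-\zeta_n+\zeta_m$. The flow $G_ef_e$ is then conserved at every state. Moreover, $f_e$ and $d_e$ have the same sum along each closed path, so $J=\sum_ef_ej_e$.

Write $p_n=\pi_n\exp[A(\zeta_n-\bar\zeta)+\epsilon_n]$, with $\bar\zeta=\sum_n\pi_n\zeta_n$. Then $F_e=Af_e+\epsilon_m-\epsilon_n$. To first order $j_e=G_eF_e$, so the flow $G_e(\epsilon_m-\epsilon_n)$ is also conserved to that order. On a connected network this forces the first-order part of $\epsilon_n$ to be constant, and normalization gives $\epsilon_n=O(A^2)$. Consequently
\begin{align}
j_e&=2(p_mp_nk_e^+k_e^-)^{1/2}\sinh(F_e/2)\nonumber\\
&=G_eF_e[1+A(x_e-\bar\zeta)]+O(A^3),
\end{align}
where $x_e=(\theta_e-\frac12)\delta_e+\frac12(\zeta_m+\zeta_n)$. Multiply by $f_e$ and sum over edges. The unknown $\epsilon_n$ drop out because $G_ef_e$ is conserved. We obtain $J=LA(1+vA)+O(A^3)$, with
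\begin{equation}
L=\sum_eG_ef_e^2,\qquad v=\sum_er_ex_e-\sum_n\pi_n\zeta_n.\label{eq-v}
\end{equation}
Here $r_e=G_ef_e^2/L$ is the share of edge $e$ in the entropy production near stall. Equation (\ref{eq-v}) determines, for any network, the coefficient written as $\alpha\lambda$ in Ref.~\cite{ST15}. The explicit thermal-force term of that reference is contained in $L$, which is evaluated at the actual temperatures.

For a ring, all orders are available. Label the states modulo $N$, let edge $e$ lead from $e$ to $e+1$, and take $\sum_ed_e=1$. Iterate $p_e=J/k_e^++\mathrm{e}^{-\omega_e}p_{e+1}$ once around the ring and sum over the starting state. This gives the standard formula~\cite{Derrida}
\begin{equation}
J=\frac{1-\mathrm{e}^{-A}}{Z},\quad
Z=\sum_{n=0}^{N-1}\sum_{e=n}^{n+N-1}\frac{\mathrm{e}^{-\sum_{l=n}^{e-1}\omega_l}}{k_e^+}.\label{eq-ring}
\end{equation}
The logarithmic derivative of each term of $Z$ with respect to $A$ is $-z_{ne}$, where $z_{ne}=\sum_{l=n}^{e-1}\delta_l+\theta_e\delta_e$. Hence
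\begin{equation}
\gamma=\Gamma(A,\bar z),\label{eq-gring}
\end{equation}
with $\bar z$ the mean of $z_{ne}$ weighted by the terms of $Z$. At stall these terms equal $\pi_n/G_e=\pi_nr_e/L$. For constant $\theta_e$ we therefore have
\begin{equation}
J=\frac{L(1-\mathrm{e}^{-A})}{\sum_{n,e}\pi_nr_e\,\mathrm{e}^{-Az_{ne}}}.\label{eq-laplace}
\end{equation}
The whole response is fixed by the distribution of the distance $z$ from a well to a barrier. The continuum analog for a single reservoir was analyzed in Ref.~\cite{VKL}.

\emph{Necessary and sufficient condition.}--Since $\eta_{CA}=\eta_C/(1+\sqrt\tau)$, Eq.~(\ref{eq-emp}) gives
\begin{equation}
\eta^*-\eta_{CA}=\frac{\eta_C\sqrt\tau\,\big(1-\gamma\beta\sqrt{T_hT_c}\big)}{(1+\sqrt\tau)(1+\gamma\beta T_c)}.
\end{equation}
Thus $\eta^*=\eta_{CA}+O(\eta_C^{k+1})$ if and only if $\gamma\beta\sqrt{T_hT_c}=1+O(\eta_C^k)$ at the optimum. Inserting (\ref{eq-gb}), we reach our second main result. Under speed control, the Curzon-Ahlborn efficiency is reproduced through order $k\ge1$ if and only if
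\begin{equation}
\Big\langle\frac{T_e}{\Gamma(F_e,\theta_e)}\Big\rangle=\sqrt{T_hT_c}\,\big[1+O(\eta_C^k)\big].\label{eq-cond}
\end{equation}
It is reproduced exactly if and only if the remainder vanishes. For a ring under load control, the left side is replaced by $1/[\beta\Gamma(A,\bar z)]$. By (\ref{eq-laplace}), order $k$ then involves the first $k-1$ cumulants of $z$.

To display the lowest orders, suppose that $F_e=O(\eta_C)$ and that $\theta_e$ is bounded at the optimum. Let $r_h$ and $r_c=1-r_h$ be the total weights of the hot and cold edges. With $\Gamma=1+(\theta-\frac12)F+F^2/12+O(F^4)$, speed control gives
\begin{equation}
\eta^*=\frac{\eta_C}2+\frac{r_h}4\eta_C^2-\frac{\eta_C}8\big\langle(2\theta_e-1)F_e\big\rangle+O(\eta_C^3).\label{eq-quad}
\end{equation}
The prefactor is $1/8$ exactly when $\langle(2\theta_e-1)F_e\rangle=(r_h-r_c)\eta_C+O(\eta_C^2)$. For symmetric rates it equals $r_h/4$ on every network, so universality means that the two reservoirs share the dissipation equally. For these rates, (\ref{eq-cond}) holds at the cubic order exactly when
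\begin{equation}
\langle F_e^2\rangle=6(r_h-r_c)\eta_C+\tfrac32\eta_C^2+O(\eta_C^3).
\end{equation}

Under load control, $\gamma=1+vA+O(A^2)$ and $\beta\sqrt{T_hT_c}=1-\lambda\eta_C/2+O(\eta_C^2)$, while $A=\beta\xi\eta_C/2+O(\eta_C^2)$ at the optimum. We recover the formula of Ref.~\cite{ST15},
\begin{equation}
\eta^*=\frac{\eta_C}2+\frac{1+\lambda-\beta\xi v}{8}\,\eta_C^2+O(\eta_C^3),\label{eq-ST}
\end{equation}
with $v$ now given by (\ref{eq-v}).

\emph{Sharp bounds.}--Consider an engine with speed control in which
\begin{equation}
\theta_e\ge\theta>0\label{eq-H}
\end{equation}
for every edge, in the direction of its current. Put $\gamma_\theta=\inf_{F>0}\Gamma(F,\theta)$. The function $\Gamma(F,\theta)$ is strictly convex in $F$, because $(x\coth x)''=2(x\coth x-1)/\sinh^2x>0$. It starts from 1 with slope $\theta-\frac12$ and grows without bound. Hence $\gamma_\theta=1$ for $\theta\ge1/2$. For $\theta<1/2$, solving $\partial_F\Gamma=0$ gives the parametric form
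\begin{equation}
\theta=\frac{(F-1)\mathrm{e}^F+1}{(\mathrm{e}^F-1)^2},\qquad
\gamma_\theta=\Big[\frac{F/2}{\sinh(F/2)}\Big]^2<1.
\end{equation}
In particular, $\gamma_\theta\sim\theta\ln(1/\theta)$ as $\theta\to0$.

Since $\Gamma$ increases with $\theta$, we have $\langle T_e/\gamma_e\rangle\le T_h/\gamma_\theta$. Equations (\ref{eq-emp}) and (\ref{eq-gb}) then give
\begin{equation}
\eta^*\le\frac{\eta_C}{1+\gamma_\theta(1-\eta_C)}.\label{eq-bound}
\end{equation}
This needs (\ref{eq-H}) only at the optimum. For $\theta\ge1/2$ it takes the known value $\eta_C/(2-\eta_C)$~\cite{EKLV10,GMS,WT}, however strong the dissipation is. At a fixed temperature ratio, $\eta^*$ can approach $\eta_C$ only if some $\theta_e$ tends to zero or is negative. Size and degeneracy alone do not suffice. The model of Ref.~\cite{Liang} holds the relaxation time fixed, which corresponds to Fermi rates and permits this limit.

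Next take any operating point with power $P>0$ and efficiency $\eta$. Let $P_{\max}$ be the supremum of the power over any set of controls that includes the speed. Assume (\ref{eq-H}) at all values of $q_e$, so that (\ref{eq-Fu}) can be solved for every $u$. The lost power $D=\sum_eT_ej_eF_e=P_0-P$ satisfies $D\le T_h\sigma$. With (\ref{eq-eta}) this gives
\begin{equation}
\frac D{P_0}\le y\equiv\frac{\eta_C-\eta}{\eta_C(1-\eta)}.\label{eq-y}
\end{equation}
Suppose that $F_e(u)\le RF_e$ on all edges, for some $u,R\ge1$. By (\ref{eq-speed}), $P_{\max}\ge u(P_0-RD)$. Since $(1-Rx)/(1-x)$ does not increase with $x$ on $[0,1)$,
\begin{equation}
\frac{P_{\max}}P\ge u\,\frac{1-Ry}{1-y}.\label{eq-lemma}
\end{equation}

If $\theta\ge1/2$, then $\Gamma\ge1$ and (\ref{eq-Fu}) allows $R=u$. Choosing $u=1/(2y)$ yields
\begin{equation}
P/P_{\max}\le4y(1-y)\qquad(y\le1/2).\label{eq-front1}
\end{equation}
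This is the curve found for low-dissipation engines in Refs.~\cite{HR,Ma}, obtained here without that assumption.

If $\theta<1/2$, take $g\in[\gamma_\theta,1)$ and let $F_-\le F_+$ be the two roots of $\Gamma(F,\theta)=g$. Define
\begin{equation}
R_g=\frac{F_+}{F_-},\qquad
u_g=\frac{\mathrm{e}^{\theta F_+}(1-\mathrm{e}^{-F_+})}{\mathrm{e}^{\theta F_-}(1-\mathrm{e}^{-F_-})},
\end{equation}
so that $\ln u_g=\int_{F_-}^{F_+}\Gamma(F,\theta)\,dF/F$. The function $\Gamma(F,\theta)-g$ is negative only between $F_-$ and $F_+$. From (\ref{eq-Fu}) and (\ref{eq-H}),
\begin{align}
\ln u_g-g\ln\frac{F_e(u_g)}{F_e}
&\ge\int_{F_e}^{F_e(u_g)}[\Gamma(F,\theta)-g]\frac{dF}F\nonumber\\
&\ge\int_{F_-}^{F_+}[\Gamma(F,\theta)-g]\frac{dF}F\nonumber\\
&=\ln u_g-g\ln R_g.
\end{align}
Thus $F_e(u_g)\le R_gF_e$, and (\ref{eq-lemma}) gives
\begin{equation}
\frac P{P_{\max}}\le\frac{(1+g)(1-y)}{u_g}\quad\text{at}\quad y=\frac g{(1+g)R_g}.\label{eq-front2}
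\end{equation}
As $g$ runs from $\gamma_\theta$ to 1, $y$ runs continuously from $\gamma_\theta/(1+\gamma_\theta)$ to 0. Equation (\ref{eq-front2}) therefore covers every efficiency between the bound (\ref{eq-bound}) and $\eta_C$. Inequalities (\ref{eq-bound}), (\ref{eq-front1}) and (\ref{eq-front2}) are our third main result. Their sharpness is proved in the next section.

Load control on a ring also admits bounds at any temperature difference. If $d_e\ge0$ and $0\le\theta_e\le1$, then $0\le z_{ne}\le1$, because $\sum_e\delta_e=1$. Put $X=\beta w$. By (\ref{eq-gring}), the optimum satisfies
\begin{equation}
\frac1X-\frac1{\mathrm{e}^{A_0-X}-1}=\bar z\in[0,1].
\end{equation}
The left side decreases with $X$, and $\eta=X/(\beta\xi+s_hX)$ increases with $X$. Hence
\begin{equation}
\frac{X_-}{\beta\xi+s_hX_-}\le\eta^*\le\frac{X_+}{\beta\xi+s_hX_+},\label{eq-loadbound}
\end{equation}
where $X_\pm\pm\ln(1\pm X_\pm)=A_0$. To approach these limits, use the entropies and rate prefactors to concentrate $\pi$ on one state and $r$ on one edge. The edge should leave that state with $\theta_e=0$, or enter it with $\theta_e=1$. This extends the two-state isothermal bounds of Ref.~\cite{VKL} (see also Refs.~\cite{SS08b,Seifert11}) to two reservoirs and any number of states. Since $v=\bar z|_{A=0}-\frac12$, we also have $|v|\le1/2$. By (\ref{eq-ST}), no such ring has the prefactor $1/8$ unless $\beta\xi\ge2|\lambda|$ as $\eta_C\to0$.

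\emph{Optimal ring.}--We now show that (\ref{eq-bound}), (\ref{eq-front1}) and (\ref{eq-front2}) cannot be improved for any $0<\theta<1$. This remains true when the power is maximized over all levels and the load. Take a ring with $k_e^+\propto\mathrm{e}^{\theta\omega_e}$, running forward. Edges $0,\dots,N-2$ are hot and edge $N-1$ is cold.

Both $W=\sum_eq_e$ and $A=-\sum_eq_e/T_e$ are linear in the heats. The sum $Z$ in (\ref{eq-ring}) consists of exponentials of affine functions of the heats, so $\ln Z$ is convex, a property familiar from enzyme kinetics~\cite{Noor}. Therefore
\begin{equation}
\ln P=\ln W+\ln(1-\mathrm{e}^{-A})-\ln Z
\end{equation}
is concave on the region $W,A>0$. Every stationary point is a global maximum there. The first two terms are strictly concave in $W$ and $A$, so all maxima have the same efficiency.

At fixed probabilities, $j_e$ increases from $-\infty$ to $\infty$ with $\omega_e$. We may thus use $J$ and the $p_n$ as coordinates in place of the heats. At fixed $J$,
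\begin{equation}
d\omega_e=-b_e^+\,d\ln p_e+b_e^-\,d\ln p_{e+1},
\end{equation}
where
\begin{equation}
b_e^+=\frac1{\theta+(1-\theta)\mathrm{e}^{-F_e}}>1,\quad
b_e^-=\frac1{\theta\mathrm{e}^{F_e}+1-\theta}<1.
\end{equation}
With $dq_e=-T_e\,d\omega_e$ and (\ref{eq-gb}), the conditions for a stationary point are
\begin{equation}
p_n\propto B_n\equiv T_nb_n^+-T_{n-1}b_{n-1}^-,\quad
W=\sum_e\frac{T_eF_e}{\gamma_e}.\label{eq-stat}
\end{equation}

We choose the affinities first and then build the engine. Give the first $N-2$ edges any common affinity $F>0$. Give the last two a fixed affinity so large that $b^-\le\tau$. Every $B_n$ is then positive, and we define $p_n=B_n/\sum_mB_m$. Set $J=1$. The relations $p_ek_e^+=1/(1-\mathrm{e}^{-F_e})$ and $p_{e+1}k_e^-=1/(\mathrm{e}^{F_e}-1)$ fix every $\omega_e$ and every rate prefactor. Finally, (\ref{eq-ldb}) gives
\begin{equation}
W=(T_h-T_c)(S_{N-1}-S_0)-\sum_eT_e\omega_e,
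\end{equation}
so $S_{N-1}-S_0$ can be chosen to meet the second condition in (\ref{eq-stat}). The resulting engine operates at its global maximum of power.

As $N\to\infty$ the last two edges become negligible, and
\begin{equation}
\eta^*\to\frac{\eta_C}{1+\tau\,\Gamma(F,\theta)}.
\end{equation}
Since $F$ is arbitrary, (\ref{eq-bound}) is sharp. In particular, $\eta_C/(2-\eta_C)$ bounds the whole class (\ref{eq-H}) if and only if $\theta\ge1/2$.

For $\theta<1/2$, choose $F=F_+$, so that $P_{\max}/P_0\to1/(1+g)$ and $D/P_0\to g/(1+g)$. Now slow the engine down by the factor $u_g$. The common affinity drops to $F_-$, and $D/P_0$ tends to $g/[(1+g)R_g]$. Because $D/(T_h\sigma)\to1$, this is also the limit of $y$. The power ratio tends to $(1+g)(1-y)/u_g$, which saturates (\ref{eq-front2}). For $\theta\ge1/2$, slow down by any factor $u\ge1$ and let $F\to0$ after $N\to\infty$. Then $y\to1/(2u)$ and $P/P_{\max}\to4y(1-y)$, which saturates (\ref{eq-front1}).

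\emph{Two-level engine.}--Let a hot edge lead from state 0 to state 1 and a cold edge lead back. We evaluate (\ref{eq-v}) as $\eta_C\to0$, writing $t=\pi_0-\pi_1$ and $\rho=r_h-r_c$. Here $f_e=r_e$, $\delta_h=(1+\lambda)/2$ and $\zeta_1-\zeta_0=(\lambda-\rho)/2$. Therefore
\begin{equation}
v=\frac t4(\lambda-\rho)+\sum_{e=h,c}r_e\delta_e\Big(\theta_e-\frac12\Big).
\end{equation}

The Feynman ratchet corresponds to $\theta_h=1$, $\theta_c=0$ and a short-lived upper state, $t\to1$. Then $v=\lambda/2$, which reproduces $\alpha=1/2$ of Ref.~\cite{ST15}. The quantum dot has $\theta_h=\pi_0$ and $\theta_c=\pi_1$, which gives $v=t\lambda/2$. In both models $\rho$ cancels, so $v$ has the form $\alpha\lambda$.

This cancellation is special. For symmetric rates and $S_0=S_1$, we have $t=\tanh(\beta\xi/2)$ and $v=t(\lambda-\rho)/4$. At $\lambda=0$ the quadratic prefactor in (\ref{eq-ST}) is
\begin{equation}
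\frac18+\frac{\rho}{32}\,\beta\xi\tanh\frac{\beta\xi}2 ,
\end{equation}
which differs from $1/8$ whenever the two couplings are unequal. The step from $\lambda=0$ to $v=0$ thus requires more than equal weights, for instance mirror symmetry or the homotypy assumed in Ref.~\cite{STNJP}.

This model also checks the two constitutive relations against each other. Optimize the gap as well as the load. To leading order one maximizes $L\xi^2\propto\xi^2/\cosh(\beta\xi/2)$, which gives $\beta\xi t=4$. Equation (\ref{eq-ST}) then yields the prefactor $(1+\rho)/8=r_h/4$ for every $\lambda$, in agreement with (\ref{eq-quad}).

\emph{Conclusion.}--We derived the constitutive relation of tight-coupling heat engines from the master equation. It is exact for speed control on any network and for load control on rings. It turns the quadratic criterion of Ref.~\cite{ST15} into the all-order condition (\ref{eq-cond}). It also determines the highest efficiency that engines with speed control can reach, at maximum power or at any fraction of it, for a given smallest load-sharing factor.

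The results concern classical Markov jump dynamics. For load control on networks with several cycles we have obtained only the quadratic response (\ref{eq-v}), and we make no claim that (\ref{eq-bound}) or (\ref{eq-loadbound}) holds there. It would be useful to find the corresponding bounds for those networks, and for quantum engines, in which a change of speed also affects coherences.

\end{document}
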